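# Nearly Instance Optimal Top-$k$ Ranking under Random Utility Models with Unknown Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to find the best $k$ of $n$ items by adaptively showing sets of at most $l$ items and observing which one is chosen. Chen, Li and Mao gave a nearly instance optimal algorithm for the multinomial logit model, the random utility model with Gumbel noise. We show that no parametric model is needed. A single algorithm, told nothing about the noise, comes within polylogarithmic factors of the best algorithm that knows both the noise and the multiset of utilities. This holds for probit, logit, exponomial and heavy-tailed noise, and for every log-concave noise with finite Fisher information. We give an explicit formula for the complexity of each instance. It shows that the value of multi-wise comparisons on hard instances is governed by the hazard rate of the noise, and ranges from nothing to a factor of $l^2$. Our guarantee assumes a regular upper tail and loses a factor $\lambda$, which is constant in all these examples. We prove that regularity cannot be dropped and that the factor $\lambda$ is optimal up to logarithms.

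## 1 Introduction

Search, recommendation and product design often require selecting a few good items from observed choices. A store, for example, can display at most $l$ of its $n$ products to a visitor, record the visitor's pick, and decide what to display next. It wants to find its $k$ best products with few displays.

Chen, Li and Mao [CLM18] solved this problem on every instance, up to logarithmic factors, under the multinomial logit (MNL) model. Their analysis uses a special property of that model: the odds between two items do not depend on what else is displayed. The property fails for other random utility models, including Thurstone's Gaussian model, and the store rarely knows which model describes its visitors. We go beyond the logit model in three directions.

1. **Unknown noise.** We give one algorithm that is nearly instance optimal over a nonparametric class of noise distributions. It never estimates the noise.
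2. **The role of $l$.** Under MNL, large comparisons help only on very easy instances. We determine their value on every instance throughout our class. They can save a factor of $l^2$ on hard instances, and it can be essential to display items that have already been classified.
3. **Limits.** We show that near instance optimality is impossible for unrestricted noise, and that our competitive ratio has the right dependence on the noise.

### 1.1 Model

The items have utilities $\mu_1\ge\dots\ge\mu_k>\mu_{k+1}\ge\dots\ge\mu_n$ and uniformly random labels. The first $k$ are the *top* items and the others are the *bottom* items. A comparison is a set $S$ with $2\le|S|\le l\le n$. Each $i\in S$ receives a value $\mu_i+\xi_i$, and only the label of the item with the largest value, the *winner*, is observed.

The noise variables $\xi_i$ are independent across items and comparisons. They have density $f$, distribution function $F$ and tail $Q=1-F$. We set $f=0$ where $Q=0$, and write $Q_i(t)=Q(t-\mu_i)$.

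**Definition 1.1.** For an instance $(n,k,l,f,\mu)$, let $\mathrm{OPT}$ be the least $T$ for which some algorithm, knowing everything except the labels, finds the top items with probability at least $7/8$ using at most $T$ comparisons. An algorithm is *nearly instance optimal* on a class if it solves every instance in the class within $\tilde O(\mathrm{OPT})$ comparisons with probability at least $1-\delta$. Here $\tilde O$ hides powers of $\log(n/\delta)$ and $\log\log(4\,\mathrm{OPT})$.

Logarithms are binary unless written $\ln$. Our assumption on the noise concerns its hazard rate $f/Q$.

**Definition 1.2.** A *profile* is a nondecreasing function $h:[1,\infty)\to[1,\infty)$ with $h(1)=1$ and $h(m)/m$ nonincreasing. For $\kappa\ge1$, the noise is *$\kappa$-regular with profile $h$* if $f\ge1/\kappa$ on some interval of length $1/\kappa$, and
$$\frac1\kappa\,h\Big(\frac1{Q(x)}\Big)\le 1+\frac{f(x)}{Q(x)}\le\kappa\,h\Big(\frac1{Q(x)}\Big)\qquad\text{whenever }Q(x)>0.$$
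For such noise we put
$$\lambda=\min\Big\{h(l),\ 1+\sup_{F(x)>0}\frac{f(x)^2}{F(x)}\Big\}.$$

Every log-concave density is $4$-regular after a change of units (Lemma A.2), which affects neither the observations nor $\mathrm{OPT}$. If $f$ has Fisher information $J<\infty$, Cauchy–Schwarz gives $f^2\le JF$, so $\lambda\le1+J$. In general $\lambda$ is large only when both tails are abrupt.

| Noise | $h(m)$ | $\lambda$ |
|---|---|---|
| Gumbel (MNL), logistic, Laplace, exponential, Student, Pareto, lognormal | $1$ | $1$ |
| Gaussian (probit), finite Gaussian mixtures | $\sqrt{1+\ln m}$ | $O(1)$ |
| Negated gamma of shape $b\ge1$ | $m^{1/b}$ | $O(1)$ |
| Negated exponential (the exponomial model [AS16]) | $m$ | $\le2$ |
| Uniform | $m$ | $l$ |

### 1.2 Main results

The *gap* of item $i$ is $\Delta_i=\mu_i-\mu_{k+1}$ for $i\le k$, and $\Delta_i=\mu_k-\mu_i$ for $i>k$. Sort the gaps as $\Delta_{(1)}\le\dots\le\Delta_{(n)}$. Let $n_*$ be the largest $j$ with $\Delta_{(j)}\,h(\min(j,l))\le1$, or $0$ if there is none, and let $s_*=\min(n_*,l)$. Define $H=\Phi+\Psi$, where
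$$\Phi=k+\inf_t\frac{n/l+\sum_{i>k}Q_i(t)}{Q_k(t)},\qquad
\Psi=\max_{1\le j\le n_*}\Psi_j,\qquad
\Psi_j=\min_{s\in[1,s_*]}\frac{\max(j,s)}{h(s)^2\Delta_{(j)}^2}.$$
We set $\Psi=0$ if $n_*=0$. Letting $t\to-\infty$ shows that $\Phi\le2n$.

**Theorem 1.3.** Algorithm 1 takes only $n,k,l,\delta$ as input. For every noise density, it outputs a wrong set with probability at most $\delta$. If the noise is $\kappa$-regular, then with probability at least $1-\delta$ it outputs the top items within
$$O_\kappa\Big(H\,\log^6 n\,\log^2\frac{n\log H}{\delta}\Big)$$
comparisons.

The lower bound applies to algorithms that know the noise and the utilities.

**Theorem 1.4.** For every noise density, $\mathrm{OPT}=\Omega(\Phi)$. If the noise is $\kappa$-regular, then
$$\mathrm{OPT}=\Omega_\kappa\Big(\Phi+\frac{\Psi}{\lambda\log^2(2l)}\Big).$$

Thus Algorithm 1 uses $\tilde O(\lambda\cdot\mathrm{OPT})$ comparisons. When $\kappa$ and $\lambda$ are bounded, it is nearly instance optimal and $\mathrm{OPT}=\tilde\Theta(H)$. Neither restriction can simply be removed.

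**Theorem 1.5.**

(a) For every large $m$ there are $m$ instances with $2$-regular noise, $n=m^3+2$, $\lambda\le m+1$ and $\mathrm{OPT}=\tilde O(m^3)$ with the following property. An algorithm that solves each of them within $T$ comparisons with probability $7/8$ must have $T=\Omega(m^4)$.

(b) For every $n\ge4$ there is a noise density for which every algorithm, even one that knows the density, needs $\Omega(n\cdot\mathrm{OPT})$ comparisons on some instance with $k=1$ and $l=2$.

The two terms of $H$ have the following meaning.

1. **Term $\Phi$** is the cost of seeing every top item win. Under MNL, with $\theta_i=e^{\mu_i}$, it has order $n/l+k+\sum_{i>k}\theta_i/\theta_k$, as in [CLM18]. For a probit example, let $k=1$ and $l=n$, and let one item lead all the others by $\sqrt{2\gamma\ln n}$, where $0<\gamma<1$. Then $H=\Phi=n^{(1-\sqrt\gamma)^2+o(1)}$.
2. **Term $\Psi$** is the cost of separating close items. A comparison of $s$ close items magnifies their gaps by $h(s)$, and $n_*$ counts the items available for this purpose. Under MNL, $\Psi$ is within a logarithmic factor of $\sum_{\Delta_i\le1}\Delta_i^{-2}$, which recovers the rest of the bound in [CLM18].

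Two examples show what changes beyond MNL. If all gaps equal $\Delta\le1/h(l)$, then $H=\Theta\big(n/(h(l)\Delta)^2\big)$. In the exponomial model, $l$-wise comparisons therefore beat pairs by a factor of $\tilde\Theta(l^2)$.

In the same model, take $k=1$, $l=n$, $\mu_1-\mu_2=\Delta\le1/n$, and put all other items at $\mu_1-1/n$. Then $H=\Theta(1/(n\Delta^2))$. Comparing only the two leading items costs $\Omega(1/\Delta^2)$, so displaying the losers as well saves a factor of about $n$.

One case remains open. For log-concave noise with two abrupt ends, such as uniform noise, our ratio can be as large as $\tilde O(l)$. The densities in Theorem 1.5(a) are not log-concave, so that theorem does not exclude a better ratio there.

### 1.3 Proof overview

#### 1.3.1 Algorithms

The algorithm only counts wins in random subsets of a pool. Winning probabilities are monotone in utility for every noise, so significant differences in counts are always safe to act on. The difficulty lies in choosing the pools.

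1. Repeatedly removing frequent winners produces about $\Phi$ candidates. They include all top items and enough close items to form useful large comparisons.
2. Doubling the comparison size $s$ produces nested pools $P_s$, whose utilities span $O(1/h(s))$.
3. The undecided items are compared at every size, padded when necessary with items from $P_s$. In each round, one of these sizes settles half of them.

#### 1.3.2 Lower bounds

As in [CLM18], we move one item to the boundary, where symmetry forces an error. Two further ideas replace the explicit logit calculations.

1. For $\Psi$, we bound the Fisher information of an arbitrary comparison. A comparison can exploit the far upper tail only if it contains many close items.
2. For $\Phi$, we bound the time until item $k$ first wins. We couple the real run with runs in which item $k$ is a copy of a bottom item.

### 1.4 Related Works

Instance optimality was introduced by Fagin, Lotem and Naor [FLN03]. The closest work to ours is [CLM18]. Further results for adaptive multi-wise comparisons under MNL appear in [RLS18, SG20a].

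For general noise, Saha and Gopalan [SG20b] find an $\epsilon$-best item with $O(nc^{-2}\epsilon^{-2}\log(l/\delta))$ comparisons, where $c$ is a noise-dependent input. Their lower bound is a worst-case bound proved with Gumbel noise. Alovisetti, Mussi and Metelli [AMM26] study full ranking under log-concave noise, and Nguyen [N22] studies top-$k$ recovery from passive choice data. Vojnović and Yun [VY17] study passive estimation and two-class classification. They discovered that the benefit of large sets depends on the noise and reaches $l^2$ for uniform noise. We know of no earlier instance optimality theorem for multi-wise comparisons under general noise.

For pairs, Ren, Liu and Shroff [RLS20] give nearly optimal gap-dependent bounds under strong stochastic transitivity and a triangle inequality. Goldberger and Rudi [GR26] obtain exact optimality as $\delta\to0$ in known exponential families. Elimination by win counts against random opponents appears in [HSRW19], and removing frequent winners is also a step of [CLM18].

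Chen, Gopi, Mao and Schneider [CGMS17] showed that the passive competitive ratio under strong stochastic transitivity is $\tilde\Theta(\sqrt n)$. Our models satisfy that condition, so Theorem 1.5(b) gives an $\Omega(n)$ bound for its active counterpart. Hiding an informative opponent, as we do there, is also the basis of a lower bound for Condorcet winners in [STV26].

## 2 Algorithm

Let $\Lambda=\lceil\log n\rceil$. The algorithm makes attempts $r=1,2,\dots$, each from scratch, with parameters
$$B=2^r,\qquad L=\lceil\ln(200n\Lambda^2r^2/\delta)\rceil.$$
It uses two subroutines.

**Test$(P,s,W)$.** Query $WL$ independent uniform $s$-subsets of the pool $P$. When $s=1$, the item drawn counts as the winner. Let $\hat w_i$ be the fraction won by $i$. Declare $i\succ j$ if
$$\sqrt{\hat w_i+1/|P|}-\sqrt{\hat w_j+1/|P|}>3/\sqrt W.$$

**Prune.** This acts on an active set $A$, from which $k'$ items remain to be selected. Accept every member declared above at least $|A|-k'$ members. Reject every member declared below at least $k'$ members. Remove these items from $A$, and subtract the number accepted from $k'$. If now $k'=0$, output all accepted items. If $k'=|A|$, output them together with $A$.

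> **Algorithm 1 (one attempt).**
>
> **Stage 1.** Set $R=[n]$ and repeat the following $\Lambda+2$ times.
> - Run Test$(R,s,B)$ for each $s\in\{1,2,4,\dots\}$ with $s\le\min(l,|R|)$.
> - Delete from $R$ each item that had $\hat w_i>4/B$ in one of these tests.
>
> If fewer than $k$ items were deleted, end the attempt. Otherwise let $A$ be the set of all items that won at least once, and set $k'=k$. If $|A|=k$, output $A$.
>
> **Stage 2.** Repeat $6\Lambda$ times: run Test$(A,2,\Lambda^2|A|)$ and Prune.
>
> Then, for $s=2,4,8,\dots$ while $s\le\min(l,|A|)$: save $P_s=A$, run Test$(A,s,\Lambda^2|A|)$ and Prune. Let $\bar s$ be the last size used.
>
> **Stage 3.** Repeat the following $\Lambda$ times.
> - For each $s=2,4,\dots,\bar s$, extend $A$ within $P_s$ to a pool $P$ of size $\max(|A|,s)$, and run Test$(P,s,\Lambda^4B+\Lambda^2|A|)$.
> - Prune, using the declarations of all these tests.

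The first output ends the algorithm. Theorem 1.3 is proved in Appendix A.

## 3 Lower bounds

The two theorems in this section and Theorem 1.5 are proved in Appendix B.

### 3.1 Lower bounds for close utilities

**Theorem 3.1.** For $\kappa$-regular noise and every $j\le n_*$ with $\Delta_{(j)}h(s_*)\le1/8$,
$$\mathrm{OPT}=\Omega_\kappa\Big(\frac{\Psi_j}{\lambda\log^2(2l)}\Big).$$

### 3.2 Lower bounds for arbitrary utilities

**Theorem 3.2.** There is an absolute constant $c>0$ such that $\mathrm{OPT}\ge c\,\Phi$ for every noise density.

### 3.3 Combining lower bounds

*Proof of Theorem 1.4.* An index $j\le n_*$ not covered by Theorem 3.1 has $\Psi_j\le64n_*$, as the choice $s=s_*$ shows. It therefore suffices to prove that $\Phi\ge n_*/(2e^\kappa)$.

This is clear if $k\ge n_*/2$. Otherwise at least $n_*/2$ bottom items $b$ have gap at most $1/h(s_*)$. By inequality (2) in Appendix A, each of them satisfies $Q_k(t)\le e^\kappa(Q_b(t)+1/s_*)$. Sum over $\lceil n_*/2\rceil$ of them and use $n_*/s_*\le n/l$. ∎

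## Appendix A. Additional Results and Proofs of Section 2

In both appendices, the constants $c,C$ and those implicit in $\lesssim,\gtrsim,\asymp$ depend only on $\kappa$.

### A.1 Regular noise

Let $G$ and $g$ be the distribution function and density of the difference of two independent noise variables.

**Lemma A.1.** For $\kappa$-regular noise, $f\le\kappa$, and $g\ge1/(2\kappa^3)$ on $[-1/(2\kappa),1/(2\kappa)]$. For all $s\ge1$ and $y\ge0$,
$$f(x)\le\kappa h(s)\big(Q(x)+1/s\big),\tag{1}$$
$$Q(x-y)+1/s\le e^{\kappa h(s)y}\big(Q(x)+1/s\big).\tag{2}$$

*Proof.* We have $f\le\kappa Q\,h(1/Q)\le\kappa$. The middle expression is at most $\kappa Qh(s)$ if $Q\ge1/s$, and at most $\kappa h(s)/s$ otherwise. This proves (1), and integrating (1) gives (2). For the bound on $g(y)=\int f(x)f(x+y)\,dx$, use the interval on which $f\ge1/\kappa$. ∎

**Lemma A.2.** A log-concave density with $\sup f=1$ is $4$-regular.

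*Proof.* The function $\rho(p)=f(Q^{-1}(p))$ is concave on $(0,1)$, since its derivative is $-(\ln f)'(Q^{-1}(p))$. Its running supremum $\bar\rho$ is concave and nondecreasing, with $\bar\rho(1)=1$. Hence $h(m)=m\bar\rho(1/m)$ is a profile.

Concavity gives $(1-p)\bar\rho(p)\le\rho(p)\le\bar\rho(p)$, so $h(1/Q)\le1+f/Q\le2h(1/Q)$. It also gives $\rho(p)\ge\min(p,1-p)$. Thus $f\ge1/4$ between the quartiles, which are at least $1/2$ apart. ∎

### A.2 Scores and correctness

Consider a test on a pool of size $N$. Let the *score* $w_i$ be the probability that $i$ wins one of its queries, and let $z_i=\sqrt{w_i+1/N}$.

Write $w_i(v)$ for the score of $i$ when its utility is changed to $v$. Raising $v$ weakly lowers all other scores, and the scores sum to one. Items of equal utility have equal scores. So for $\mu_i\ge\mu_j$,
$$w_i(\mu_i)-w_i(\mu_j)\ \le\ w_i-w_j\ \le\ 2\big(w_i(\mu_i)-w_i(\mu_j)\big).\tag{3}$$

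Let $\mathcal G$ be the event that $|\sqrt{\hat w_i}-\sqrt{w_i}|\le W^{-1/2}$ for all items in all tests. By Chernoff's bound and $\mathrm{KL}(x\|w)\ge(\sqrt x-\sqrt w)^2$, each of these inequalities fails with probability at most $2e^{-L}$. An attempt has at most $14\Lambda^2$ tests, so $\Pr[\mathcal G]\ge1-\delta/4$.

For the rest of this appendix we work on $\mathcal G$. Since $x\mapsto\sqrt{x^2+1/N}$ is $1$-Lipschitz,
$$z_i-z_j>5W^{-1/2}\quad\Longrightarrow\quad i\succ j\quad\Longrightarrow\quad z_i-z_j>W^{-1/2}.\tag{4}$$

**Lemma A.3.** For every noise density, any output is correct.

*Proof.* An item that never wins in Stage 1 stays in $R$ and has score at most $1/B$ in every test of that stage. A deleted item has score above $1/B$ in some test, so it is strictly better by (3). If $k$ items are deleted, $A$ therefore contains all top items.

By (3) and (4), every declaration is true. An active bottom item is above fewer than $|A|-k'$ active items, and an active top item is below fewer than $k'$. Hence Prune makes no mistakes. ∎

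From now on the noise is $\kappa$-regular. Put $\eta=1/(8\kappa)$. Call a pool *$s$-narrow* if its utilities span at most $\eta/h(s)$. Call a size $s$ *good* if $s=2$ or $h(s)\ge3\kappa$.

**Lemma A.4.** Let $s\ge2$ and $d=\mu_i-\mu_j\ge0$.

(a) If $s=2$ or the pool is $s$-narrow, then $z_i-z_j\asymp\sqrt N(w_i-w_j)\lesssim h(s)d/\sqrt N$.

(b) If $s$ is good and the pool is $s$-narrow, then $z_i-z_j\gtrsim h(s)d/\sqrt N$.

*Proof.* Let $M$ be the largest value among $s-1$ random opponents of $i$. Then
$$w_i(v)=\frac sN\,\mathbb E\,Q(M-v),\qquad w_i'(v)=\frac sN\,\mathbb E f(M-v)\le\kappa h(s)\Big(w_i(v)+\frac1N\Big),$$
where the inequality is (1). At the lowest utility in the pool, $w_i(v)\le1/N$. Across a narrow pool we therefore have $w_i(v)\le2/N$. This bound holds for any pool when $s=2$. So all $z_i\asymp N^{-1/2}$ and $w_i'\lesssim h(s)/N$, and (a) follows from (3).

For (b) it suffices to show that $\mathbb Ef(M-v)\gtrsim h(s)/s$ for $v$ in the range of the pool's utilities. For $s=2$ this follows from the lower bound on $g$.

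Suppose that $h(s)\ge3\kappa$, and consider $t$ with $Q(t-v)\in[\frac1{2s},\frac1s]$. By (2), every opponent $b$ has $Q_b(t)\in[\frac1{4s},\frac3{2s}]$. Its hazard rate at $t$ is at least $h(2s/3)/\kappa-1\ge h(s)/(3\kappa)$. So the density of $M$ at $t$ is at least
$$(s-1)\cdot\frac{h(s)}{12\kappa s}\cdot\Big(1-\frac3{2s}\Big)^{s-2}\gtrsim h(s).$$
The integral of $f(t-v)$ over these $t$ is $1/(2s)$, which proves (b). ∎

### A.3 Stage 1

Fix a real $t'$ and put $D=n/l+\sum_{i\in R}Q_i(t')$. In each round, one of the tests satisfies
$$w_i\ge\frac{Q_i(t')}{8D}\qquad\text{for all }i\in R.\tag{5}$$
To see this, take the largest power of two $s\le\max(1,|R|/(2D))$. This size is tested, and item $i$ is drawn with probability at least $1/(4D)$. Given that it is drawn, a union bound shows that no opponent exceeds $t'$ with probability at least $1/2$.

Since $k\ge1$, we can fix $t$ so that $q=Q_k(t)$ and $V=\sum_{i>k}Q_i(t)$ satisfy $n/l+V\le q\Phi$.

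**Lemma A.5.** If $B>288\Phi$, all top items are deleted in the first $\Lambda+1$ rounds.

*Proof.* An item is deleted whenever its score exceeds $9/B$. Let $U$ be the sum of $Q_i(t)$ over the top items still in $R$, and apply (5) at $t$.

If $U\le n/l+V$, all these items have score at least $1/(16\Phi)$ and are deleted. Otherwise $D\le2U$. Then the top items with $Q_i(t)\ge U/(2k)$ have score at least $1/(32k)$ and are deleted, so $U$ at least halves. Initially $U\le2^\Lambda$, and $n/l\ge1$, so the first case occurs by round $\Lambda+1$. ∎

The last round of Stage 1 supplies the padding for Stage 3. Put $K=2e^\kappa$.

**Lemma A.6.** Let $m=s_*\ge1$, and suppose that $h(m)\ge2K\kappa$ and $B\ge C\Phi$. Except with probability $ne^{-L}$, Stage 1 puts into $A$ a set $Z$ of at least $cm$ items whose utilities span at most $C\Lambda/h(m)$. The set $Z$ contains both a top item and a bottom item.

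*Proof.* Take $m$ items of smallest gap, including $k$ and $k+1$. Their gaps are at most $1/h(m)$. Those deleted before the last round belong to $A$. Let $u$ be the number that remain. If $u=0$ we are done.

Otherwise, note that $R$ now contains only bottom items. We will find at least $\max(1,cu)$ disjoint groups in $R$, made of items with gaps $O(\Lambda/h(m))$, such that each group has total score $\gtrsim1/\Phi$ in some test. Each group then contains a winner except with probability $e^{-L}$. These winners and the $m-u$ deleted items form $Z$.

By (2), each of the $u$ remaining items $b$ satisfies
$$Q_b(t')\ge Q_k(t')/K\qquad\text{whenever }Q_k(t')\ge K/m.$$
If $q\ge K/m$, then (5) at $t$ gives each of them score at least $1/(8K\Phi)$, and we use them as singleton groups.

If $q<K/m$, then $nm/l\le K\Phi$. Choose $t'$ with $Q_k(t')=K/m$, which is possible because $m\ge h(m)>K$. To the right of $t'-\mu_k$, the hazard rate of the noise is at least $h(m)/(2K\kappa)$. Hence bottom items with gap above $2K\kappa\Lambda/h(m)$ have $Q_b(t')\le1/n$.

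Call the other items of $R$ *near*, and give each the mass $Q_b(t')$. Their total mass is $V'\ge u/m$, and $D\le2n/l+V'$. Each near item has mass at most $K/m\le KV'/u$. Greedy grouping thus yields at least $\max(1,(u-1)/(1+K))$ groups of mass at least $V'/u$. By (5), each has total score at least
$$\frac{V'}{8u(2n/l+V')}\ge\frac{l}{24nm}\ge\frac1{24K\Phi}.\qquad∎$$

### A.4 Stage 2

In this subsection $n\ge n_0(\kappa)$, so that $\Lambda$ exceeds any constant we need. We assume that the attempt reaches Stage 3.

**Lemma A.7.** Every saved pool $P_s$ is $s$-narrow.

*Proof.* Put $\beta=\eta/(12\kappa)$, and call an item *distant* if its gap exceeds $\beta$. We first show that the $6\Lambda$ pairwise rounds remove all distant items.

Consider one such round, with $N=|A|$. Let $i$ be an active top item and $j$ an active bottom item, at least one of them distant. By (3),
$$N(w_i-w_j)\ge\frac1N\sum_{b\in A}\big[G(\mu_i-\mu_b)-G(\mu_j-\mu_b)\big].$$
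Here we used that the terms $b=i$ and $b=j$ are equal. By Lemma A.1, a term is $\gtrsim1$ whenever $\mu_b$ is within $\beta$ of $[\mu_j,\mu_i]$. If there are at least $N/8$ such $b$, then Lemma A.4(a) and (4) give $i\succ j$.

If at least half of $A$ is not distant, those items serve as such $b$ for every pair. All distant items are then removed. Otherwise at least $N/4$ distant items lie on one side of the boundary. Each item in the outer half of these has at least $N/8$ items weakly between itself and the other side, so it is removed. This second case shrinks $A$ by a factor of $7/8$ and cannot occur $6\Lambda$ times.

The remaining utilities span at most $2\beta$, which proves the lemma when $h(s)\le6\kappa$. For larger $h(s)$, the size $s/2$ is good, and $P_{s/2}$ is $(s/2)$-narrow by induction. By Lemma A.4(b) and (4), every item surviving the test of size $s/2$ has gap $\lesssim1/(\Lambda h(s))$. So $P_s$ is $s$-narrow. ∎

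**Lemma A.8.** Suppose that $s_*\ge1$ and $B\ge C\Phi$. Outside the exceptional event of Lemma A.6, $h(\bar s)\gtrsim h(s_*)/\Lambda^2$.

*Proof.* We may assume that $h(s_*)\ge2K\kappa$, so the set $Z$ exists. If all of $Z$ survives Stage 2, then $2\bar s>\min(l,|Z|)\gtrsim s_*$, and $h(\bar s)\gtrsim h(s_*)$.

Otherwise consider the first removal of some $i\in Z$. Suppose that $i$ is accepted; rejection is symmetric. It was declared above at least $|A|-k'$ items. One of these, $j$, is at least as good as every active bottom item, including the one in $Z$. Hence $\mu_i-\mu_j\lesssim\Lambda/h(s_*)$. On the other hand, (4) and Lemma A.4(a) give $\mu_i-\mu_j\gtrsim1/(\Lambda h(\bar s))$. ∎

### A.5 Stage 3 and proof of Theorem 1.3

Correctness is Lemma A.3. We show that the first attempt with $B\ge CH$ produces an output, outside the exceptional event of Lemma A.6. That event has probability at most $\delta/200$. By Lemma A.5, the attempt passes Stage 1.

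First let $n\ge n_0(\kappa)$. Consider a round of Stage 3, and put $a=|A|$, $j=\lceil a/2\rceil$ and $\Delta=\Delta_{(j)}$. We claim that some tested size $s$ satisfies
$$\frac{\max(a,s)}{h(s)^2\Delta^2}\lesssim a+\Lambda^4\Psi.\tag{6}$$

- If $j>n_*$, take the largest power of two $s\le\min(a,l)$. The stopping condition of Stage 2 gives $s\le\bar s$, and the definition of $n_*$ gives $h(s)\Delta>1/2$.
- If $j\le n_*$, let $m$ attain the minimum in $\Psi_j$. Take $s$ to be the smaller of $\bar s$ and the least power of two that is at least $\max(2,m)$. Then $s\le2m$, and $h(s)\gtrsim h(m)/\Lambda^2$ by Lemma A.8.

If this $s$ is not good, replacing it by $2$ preserves (6). The pool of the test lies in $P_s$ and is $s$-narrow. By Lemma A.4(b), (4) and (6), the test declares the order of every pair whose utilities differ by at least $\Delta$. Thus Prune removes every item with gap at least $\Delta$, and these make up more than half of $A$. An output occurs within $\Lambda$ rounds.

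Now let $n<n_0(\kappa)$. Counting only direct encounters in (3), the pairwise test has $z_i-z_j\gtrsim\min(1,\Delta_{(1)})$ for every top $i$ and bottom $j$. If $\Delta_{(1)}\le1$, then $\Psi\ge1/(l\Delta_{(1)}^2)$. So $B\ge CH$ makes the first round of Stage 3 decide all items.

Finally, Stage 1 makes $O(\Lambda^2BL)$ queries, and this also bounds $|A|$. An attempt therefore costs $O(\Lambda^6BL^2)$. Summing over the attempts with $B\le2CH$ proves the theorem. ∎

## Appendix B. Proofs of Section 3 and Theorem 1.5

We regard the random labeling as part of the algorithm's coins, so that items of equal utility are interchangeable. In particular, suppose we lower a top utility to $\mu_{k+1}$, or raise a bottom utility to $\mu_k$. The algorithm then outputs the original top set with probability at most $1/2$.

For two instances whose winner distributions on a set $S$ are $p$ and $p'$, define the squared Hellinger distance
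$$d(S)=\tfrac12\sum_b\big(\sqrt{p_b}-\sqrt{p'_b}\big)^2.$$
The next lemma is a version of the Hellinger chain rule (see [J09]).

**Lemma B.1.** Suppose that an algorithm makes at most $T$ comparisons $S_1,S_2,\dots$, and that the probabilities of some event of its transcript under the two instances differ by at least $3/8$. Then $\mathbb E\sum_td(S_t)\ge1/256$ under the first instance.

*Proof.* Interrupt the algorithm just before $\sum_td(S_t)$ would exceed $1/32$. By induction on the decision tree, the Hellinger affinity between the two interrupted transcripts is at least the minimum over paths of $\prod_t(1-d(S_t))$. This is at least $31/32$, so their total variation distance is at most $1/4$.

Passing to the complement if necessary, assume that the event is more likely under the first instance. An interruption must then have probability at least $1/8$ under that instance. ∎

### B.1 Lower bounds for close utilities

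Fix $j$ as in Theorem 3.1. Put $\Delta=\Delta_{(j)}$, and let $J$ be a set of $j$ items of smallest gap. Their utilities, as well as $\mu_k$ and $\mu_{k+1}$, lie in $[\mu_k-\Delta,\mu_{k+1}+\Delta]$.

**Lemma B.2.** Let $S$ be a comparison and $i\in S\cap J$. Put $a=|S\cap J|\le s_*$ and
$$\Gamma=\max_{s\in[a,s_*]}h(s)^2/s.$$
Give $i$ any utility $v\in[\mu_k-\Delta,\mu_{k+1}+\Delta]$. The Fisher information about $v$ in the winner of $S$ is $\lesssim\lambda\log^2(2l)\,\Gamma$.

*Proof.* Translate all utilities so that $v=0$. For $b\in S\setminus\{i\}$, let
$$\pi_b(x)=\prod_{b'\in S\setminus\{i,b\}}F(x-\mu_{b'}),\qquad\psi_b(x)=f(x-\mu_b)\,\pi_b(x).$$
Then $\psi=\sum_b\psi_b$ is the density of the largest opposing value $M$. With $0/0=0$, the Fisher information is
$$\frac{(\int\psi f)^2}{\int\psi Q}+\sum_b\frac{(\int\psi_bf)^2}{\int\psi_bF}.\tag{7}$$

By Cauchy–Schwarz, we may partition the line and bound each ratio separately on each part. For a part $E$ and a function $\chi\ge0$, we have
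$$\frac{(\int_E\chi f)^2}{\int_E\chi Q}\le\min\Big\{\int_E\chi\frac{f^2}Q,\ \ 2\sup_E\chi\,\sup_Ef\Big\},\tag{8}$$
and likewise with $F$ in place of $Q$. The first bound is again Cauchy–Schwarz. For the second, let $u(x)=\int_{E\cap[x,\infty)}\chi f$. Then $u\le Q\sup_E\chi$ and $u(-\infty)^2=2\int_Eu\chi f$.

By (2), each of the other $a-1$ items of $S\cap J$ exceeds $x$ with probability at least $Q(x+2\Delta)\ge e^{-\kappa}Q(x)-1/a$. Consequently
$$\Pr[M\le x]\le\pi_b(x)\lesssim e^{-caQ(x)},\qquad\mathbb E\,Q(M)\lesssim\frac1a,\qquad\mathbb E\,Q(M)^2\lesssim\frac1{a^2}.\tag{9}$$

*The sum in (7).* By (8), (1) and (9), the part $\{F\ge1/2\}$ contributes at most $2\,\mathbb Ef(M)^2\lesssim h(a)^2/a^2\le\Gamma$.

On $\{F<1/2\}$ we use both bounds in (8). The first gives a contribution $\lesssim e^{-ca}\sup f^2/F$. For the second, let $b$ be the $u$-th best opponent, so that $\pi_b\le(1-Q_b)^{u-1}$. Take the geometric mean of this bound and (9), and apply (1) with $s=u$. On $\{F<1/2\}$ we get
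$$\psi_b\lesssim e^{-ca}h(u)\,(Q_b+1/u)\,(1-Q_b)^{(u-1)/2}\lesssim e^{-ca}h(l)/u.$$
Summing over $u$ gives a contribution $\lesssim e^{-ca}h(l)\log(2l)$. Since $e^{-ca}\lesssim1/a\le\Gamma$, the sum in (7) is $\lesssim\lambda\log(2l)\,\Gamma$.

*The first term of (7).* Let $m$ be the largest number in $[s_*,l]$ with
$$h(m)\le64\kappa\ln(2l)\,h(s_*).$$
Then $m\ge2$ and $h(m)^2/m\le h(m)^2/s_*\lesssim\log^2(2l)\,\Gamma$.

On $\{Q\ge1/m\}$, use the first bound in (8) and $f^2/Q\le\kappa^2Q\,h(1/Q)^2$. This quantity is $\lesssim h(a)^2Q$ when $1/Q\le a$. It is $\lesssim\Gamma$ when $1/Q\in[a,s_*]$, and $\lesssim h(m)^2/s_*$ when $1/Q\in[s_*,m]$. By (9), the contribution is $\lesssim\log^2(2l)\,\Gamma$.

It remains to treat $\{Q<1/m\}=(x_0,\infty)$, where $f\le\kappa h(m)/m$. At any point $x$, the opponents with $Q_b(x)\ge1/m$ contribute at most
$$\kappa h(m)\sum_bQ_b(x)\pi_b(x)\le\kappa h(m)$$
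to $\psi(x)$. Every other opponent contributes at most $\kappa h(m)/m$. If $m=l$, it follows that $\psi\lesssim h(m)$, and the second bound in (8) finishes the proof.

Suppose that $m<l$. Then $h(m)=64\kappa\ln(2l)h(s_*)$ and $s_*=n_*$. Put $y=1/(4h(s_*))$. An opponent whose utility is within $y$ of $v$ has gap at most $y+\Delta<1/h(s_*+1)$. By the maximality of $n_*$, there are at most $s_*$ such opponents.

Beyond $x_0$, the density lies between $Qh(1/Q)/(2\kappa)$ and $\kappa Qh(1/Q)$. This has two consequences. First, the hazard rate is at least $h(m)/(2\kappa)$, so $Q(x_0+y/2)\le l^{-4}$. Second, $f(x)\le2\kappa^2f(x')$ for $x_0<x'<x$. Averaging over $x'\in(x_0+y/2,x_0+y)$ gives
$$f(x)\lesssim l^{-4}/y\lesssim l^{-3}\qquad\text{for }x\ge x_0+y.$$

Now let $x\in(x_0,x_0+y)$. An opponent with $Q_b(x)<1/m$ either has utility within $y$ of $v$, or has $f(x-\mu_b)\lesssim l^{-3}$. Therefore
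$$\psi(x)\lesssim h(m)+s_*h(m)/m+l^{-2}\lesssim h(m).$$
By (8), this interval contributes $\lesssim h(m)^2/m$. On $[x_0+y,\infty)$ we use $\psi\le\kappa l$, and (8) gives a contribution $\lesssim l^{-2}\le\Gamma$. ∎

*Proof of Theorem 3.1.* For $i\in J$, move its utility to $\mu_{k+1}$ if it is a top item, and to $\mu_k$ otherwise. Let $d_i(S)$ be the resulting squared Hellinger distance. It vanishes if $i\notin S$. Otherwise it is at most $\Delta^2/8$ times the largest Fisher information along the move. Since $a\le\min(j,s)$ for $s\ge a$, Lemma B.2 gives
$$\sum_{i\in J}d_i(S)\lesssim\lambda\log^2(2l)\,\Delta^2\max_{s\in[1,s_*]}\frac{\min(j,s)\,h(s)^2}{s}=\lambda\log^2(2l)\,\frac j{\Psi_j}.$$
Apply Lemma B.1 to each $i\in J$ and sum. This gives $j\lesssim\mathrm{OPT}\cdot\lambda\log^2(2l)\,j/\Psi_j$. ∎

### B.2 Lower bounds for arbitrary utilities

*Proof of Theorem 3.2.* Consider a successful algorithm with budget $T$. We begin with an observation from [CLM18]. If a top item never wins, lowering its utility to $\mu_{k+1}$ does not change the run. So each top item wins at least once with probability at least $3/8$, and $T\ge3k/8$.

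Put $n'=n-k$ and $\varphi=\Phi-k$. Since $\Phi\le2n$, we may assume that $n'\ge n/2$ and $T\le n'/16$.

Using the same coins and noise variables as the real run, define the following runs. In run $0$, item $k$ has utility $-\infty$. In run $b$, for each $b>k$, item $k$ has utility $\mu_b$.

In run $0$, let $S_t$ be the comparison at time $t$ and $M_t$ its winning value. Let $p_b$ be the probability that $b$ ever wins in that run, and let $N_b$ be the number of its comparisons containing $b$. Then $\sum_bp_b\le T$ and $\sum_bN_b\le Tl$.

Let $\tau$ and $\tau_b$ be the times of item $k$'s first win in the real run and in run $b$. Each of these runs asks the same comparisons as run $0$ up to and including that time, and $\tau\le\tau_b$.

In run $b$, items $k$ and $b$ are interchangeable. If $b$ is the first of the two to win, it also wins in run $0$. Hence
$$\Pr[\tau_b\le T]\le2p_b.\tag{10}$$

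Let $N$ count the times $t\le\min(\tau,T)$ with $k\in S_t$. In run $b$, count the appearances of $k$ and of $b$ up to the first win by either, or to the end if neither wins. These two counts have the same law. The count for $b$ is at most $N_b$. The count for $k$ is at least $N$ unless $b$ wins in run $0$. Thus
$$\Pr[N>x]\le p_b+\Pr[N_b>x].$$
Take $x=16Tl/n'$ and average over $b$. This gives $\Pr[N>x]\le1/8$, and so $\Pr[\tau\le T,\ N\le x]\ge1/4$.

Let $E_t$ be the event that $\tau\ge t$ and that $S_t$ is one of the first $\lfloor x\rfloor$ comparisons containing $k$. The noise of item $k$ at time $t$ is independent of $E_t$ and $M_t$. By the definition of $\varphi$,
$$\frac14\le\sum_t\mathbb E\big[1_{E_t}Q_k(M_t)\big]\le\frac1\varphi\sum_t\mathbb E\Big[1_{E_t}\Big(\frac nl+\sum_{b>k}Q_b(M_t)\Big)\Big].$$
We have $\sum_t1_{E_t}\le x$. Since $\tau\le\tau_b$, we also have $\mathbb E[1_{E_t}Q_b(M_t)]\le\Pr[\tau_b=t]$. By (10), the right side is at most $(xn/l+2T)/\varphi\le34T/\varphi$. Hence $T\ge\varphi/136$, and together with $T\ge3k/8$ this proves the theorem. ∎

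### B.3 Proof of Theorem 1.5

Both constructions have $k=1$ and two *leaders*, items 1 and 2, which are better than all other items. Item 1 is best in the instances $I_1,\dots,I_m$, while the leaders are tied in an auxiliary instance $I_0$. Let $d_j(S)$ be the squared Hellinger distance between $I_0$ and $I_j$.

Suppose that an algorithm solves every $I_j$ within $T$ comparisons with probability $7/8$. Truncate it at $T$, apply Lemma B.1 under $I_0$, and sum over $j$. This gives
$$T\cdot\max_S\sum_{j=1}^md_j(S)\ge m/256.\tag{11}$$

**Part (a).** Put $\epsilon=m^{-2}$, $D=1/(8m)$, $\omega=5/4-2/m$ and $l=m^2+1$. The density $f_0$ has three parts:

- a symmetric triangular *bump* of mass $1/m$ on $[-10,-9]$;
- height $1$ on the *teeth* $[uD+D/2,\ uD+D/2+\epsilon]$, for $u=1,\dots,m$;
- height $1$ on $[1/4,\omega]$.

Obtain $f_j$ by moving the $j$-th tooth to $[jD-\epsilon,jD]$. Write $F_0,F_j$ for the distribution functions. Each density is $2$-regular with $h(s)=s$, because wherever $Q>0$ either $f=1$, or $f\le1$ and $Q\ge1/2$. Also $f^2/F\le m$, so $\lambda\le m+1$.

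Besides the leaders, there are $m$ groups of $m^2$ items each. Group $u$ has utility $uD-\omega$. In $I_j$ the noise is $f_j$ and the leaders have utilities $\epsilon$ and $0$. In $I_0$ the noise is $f_0$ and both leaders have utility $0$.

*Upper bound on $\mathrm{OPT}$.* Consider the problem of splitting the items just below the leaders, or between two consecutive groups. All its gaps are at least $D$, so $n_*\le8m$ and $H=O(m^3)$. At most three applications of Theorem 1.3 therefore find the pair of leaders and group $j$, using $\tilde O(m^3)$ comparisons.

Now repeatedly compare one leader with all of group $j$, and let $M$ be the largest value in the group. A leader of utility $\mu$ loses with probability $\mathbb EF_j(M-\mu)\le2/m$. The two possible values of this probability differ by at least
$$\tfrac\epsilon2\Pr[M\ge jD-\epsilon/2]\gtrsim\epsilon.$$
So $O(1/(m\epsilon^2))=O(m^3)$ repetitions identify the leader.

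*Lower bound.* Fix $S$. We pass from $I_0$ to $I_j$ in two steps. By the triangle inequality, $d_j(S)$ is at most twice the sum of the squared distances of the two steps.

First change the noise of the $r$ non-leaders in $S$, one at a time. Let $\theta$ be the probability that all leaders in $S$ fall in the bump, with $\theta=1$ if there are none. Each change can be coupled so that it alters a value with probability $\epsilon$, and only within $[-2,3/8-\omega]$. This does not affect whether a leader wins. It affects the winner only if all leaders are in the bump and all other non-leaders are below $3/8-\omega$, which has probability at most $\theta4^{1-r}$.

Thus each winning probability changes by at most $r\epsilon\theta4^{1-r}$. Each non-leader wins with probability at least $\theta2^{-r-1}$, since it may be the only item above $-1/4$. The squared distance of this step is therefore $O(r^38^{-r}\epsilon^2)=O(\epsilon^2)$.

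Next change the leaders, whose distribution functions move by at most $2\epsilon$. By convexity we may condition on all non-leader values. Let $M$ be their maximum. It lies below $-10$ or in $[-2,1/8]$.

Suppose that both leaders are present. Before the change each wins with probability at least $1/4$, and these probabilities move by $O(\epsilon)$. The square root of the probability that both lose moves by at most $2\epsilon$. The squared distance is again $O(\epsilon^2)$.

Suppose that one leader is present. Its losing probability changes from $F_0(M)$ to $F_j(M-\mu)$, where $\mu\in\{0,\epsilon\}$. These agree unless $M$ lies in one of
$$K_j=[jD-\epsilon,\ jD+D/2+2\epsilon],\qquad K=\bigcup_u\,[uD+D/2,\ uD+D/2+2\epsilon].$$
When they differ, both lie in $[1/m,2/m]$, so the conditional squared distance is $O(m\epsilon^2)$. The sets $K_j$ are disjoint. On each interval $(uD,(u+1)D)$, the distribution function of $M$ is a product of nonnegative nondecreasing affine functions, and hence convex. It follows that $\Pr[M\in K]\le4\epsilon/D=32/m$. The law of $M$ on $[0,1/8]$ does not depend on $j$, so summing over $j$ gives $O(m\epsilon^2)$.

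In every case $\sum_jd_j(S)=O(m\epsilon^2)=O(m^{-3})$. By (11), $T=\Omega(m^4)$.

**Part (b).** Put $m=n-2$, $a=1/(100m^2)$ and $\epsilon=a^2$. The noise is $Y+\epsilon U$, where $U$ is uniform on $[0,1]$ and, independently, $Y$ is

- uniform on $[0,4m]$ with probability $1-2a$;
- equal to $100m$ with probability $a$;
- uniform on $\{-100m+1,\dots,-100m+2m\}$ with probability $a$.

In $I_0$ the leaders have utility $0$, and the $b$-th non-leader has utility $-199m+b-2\epsilon$, for $1\le b\le m$. Obtain $I_j$ by adding $4\epsilon$ to the utilities of leader 1 and of the $j$-th non-leader.

A non-leader beats a leader only if it draws the high atom of $Y$ and the leader draws a low one. For the $b$-th non-leader, the probability of such a win is $a^2(m+b-1)/(2m)$ in all the instances, with one exception. In $I_j$, the $j$-th non-leader beats leader 2 with probability $a^2(m+j)/(2m)$. For this pair $d_j=O(a^2/m^2)$.

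For two leaders or two non-leaders, the winning probabilities lie in $[1/8,7/8]$. They change by $O(a^2)$ through draws in which both values of $Y$ are atoms, and by $O(\epsilon)$ through all other draws. So $d_j=O(a^4)$ for these pairs. Hence $\sum_jd_j(S)=O(a^2/m^2)$ for every pair $S$, and (11) gives $T=\Omega(m^3/a^2)$.

An algorithm that knows $j$ does better. In any pair other than the two leaders, the better item wins with probability $1/2+\Omega(1/m)$. Majority votes on all pairs therefore locate the leaders and the $j$-th non-leader, using $O(m^4\log n)=O(m^2/a^2)$ comparisons. Another $O(m^2/a^2)$ comparisons between that item and one leader identify the leader. Thus $\mathrm{OPT}=O(m^2/a^2)$ on every $I_j$, and $T=\Omega(n\cdot\mathrm{OPT})$. ∎
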